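\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\head}[1]{\medskip\noindent{\bf\boldmath #1}\nopagebreak[4]}
\newcommand{\ital}[1]{\medskip\noindent{\em #1}\nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hspace{.2cm}$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\half}{{\mathbb H}}
\newcommand{\disk}{{\mathbb D}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calI}{{\mathcal I}}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{\bf Density of geometrically finite Kleinian groups\\
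by comparison of volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Brock and Bromberg proved the density conjecture for hyperbolic
3-manifolds with incompressible ends and no cusps. We give a short proof
of their theorem by comparing volumes with barycenter maps. It needs no
cone-manifolds, no case of the ending lamination theorem and no double
limit theorem, and it extends to all tame manifolds without cusps.
\end{abstract}
{\scriptsize\tableofcontents}

\section{Introduction}

Quasiconformal deformation theory describes the geometrically finite
hyperbolic 3-manifolds in terms of Riemann surfaces at infinity. Bers,
Sullivan and Thurston proposed that the remaining manifolds can be
reached from these by passing to limits.

\begin{conj}[Bers--Sullivan--Thurston]
Every finitely generated Kleinian group is an algebraic limit of
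geometrically finite Kleinian groups.
\end{conj}

The conjecture is now a theorem. Our purpose is to give a short proof of
the following case, due to J.~Brock and K.~Bromberg \cite{BB}.

\begin{theorem}\label{main}
Suppose the complete hyperbolic 3-manifold $M=\half^3/\Gamma$ has no
cusps, its ends are incompressible, and $\Gamma$ is finitely generated.
Then $M$ is an algebraic limit of geometrically finite manifolds.
\end{theorem}

Here Kleinian groups are discrete, torsion free and orientation
preserving, and $M$ has {\em incompressible ends} if it has a compact
core with incompressible boundary. The conclusion means that there are
isomorphisms $\rho_n$ from $\Gamma$ to geometrically finite Kleinian
groups with $\rho_n(\gamma)\to\gamma$ for every $\gamma\in\Gamma$.

\head{Earlier proofs.}
The argument of \cite{BB}, which builds on \cite{Br}, distinguishes two
kinds of degenerate end. An end with arbitrarily short geodesics is
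grafted, and the resulting cone singularities are removed by the drilling
theorem. An end with bounded geometry is treated by Minsky's ending
lamination theorem for that case \cite{Mi1}. The ends are then
reassembled using the compactness theorems of Thurston and Ohshika and
Sullivan's rigidity theorem.

Namazi--Souto \cite{NS} and Ohshika \cite{Oh} deduced the full conjecture
from tameness and the ending lamination theorem \cite{Mi2,BCM}. Bromberg
and Souto announced another approach by cone-manifolds (see
\cite[Sec.~4]{C3}).

\head{Volume and rigidity.}
The work closest in spirit to ours is that of T.~Soma \cite{So1,So2}, who
showed that a bounded loss of volume in a degenerate end forces rigidity.
In \cite{So2} he uses simplices of nearly maximal volume to reprove the
ending lamination theorem. There the bound on the loss has to be
extracted from the ending laminations. In the density problem one is free
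to choose the second manifold, and we choose it so that the bound is
almost immediate.

Our tool is the barycenter method of Besson, Courtois and Gallot
\cite{BCG1,BCG2}, which has its origin in \cite{DE}. Francaviglia and
Savini \cite{FS} used it to show that representations of a lattice whose
volumes tend to the maximum must converge. Section~\ref{sec:bar} is a
variant of these arguments, with proofs included. Measuring cycles in a
space of probability measures also goes back to \cite{BCG1} (see
\cite{Song}), and our treatment of thin parts is modeled on Gromov's
vanishing theorem for amenable groups \cite{Gr}.

\head{Scheme of the proof.}

\ital{I. The approximates.}
Choose embedded surfaces $\Sigma_n$ of bounded area exiting the
degenerate ends of $M$. Let $N_n$ be the convex cocompact manifold whose
conformal boundary consists of $\Sigma_n$ and the conformal boundary of
$M$.

\ital{II. A round trip.}
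Barycenters give maps $F_n\colon M\to N_n$ and $G_n\colon N_n\to M$ whose
Jacobians are at most $1+o(1)$. The volume that $\Phi_n=G_nF_n$ loses in
a region is controlled by the volume enclosed between the boundary of the
region and its image.

\ital{III. The loss is bounded.}
The geometrically finite ends contribute nothing in the limit
(Proposition~\ref{finite}). The surface $\Sigma_n$ has bounded energy in
both manifolds, so it contributes a bounded amount
(Corollary~\ref{closed}).

\ital{IV. The loss tends to zero.}
By the pigeonhole principle, almost no volume is lost near some earlier
surface $\Sigma_m$. Then $\Phi_n$ nearly fixes the thick part of
$\Sigma_m$, and the thin part contributes little
(Proposition~\ref{thin}). So almost no volume is lost in the region cut
off by $\Sigma_m$. It follows that $F_n$ converges to an isometry.

\bigskip
We add two remarks.

\ital{What is quoted.}
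Apart from textbook facts, we use only Theorems~\ref{ends}, \ref{hyp}
and~\ref{fhs}. They describe the ends of a single manifold, supply convex
cocompact structures, and embed least area surfaces. None of them
compares $M$ with another hyperbolic manifold.

\ital{Compressible ends.}
One further paragraph of argument gives the following case of the theorem
of \cite{NS,Oh}. By \cite{Ag,CG} its tameness hypothesis holds whenever
$\pi_1(M)$ is finitely generated.

\begin{theorem}\label{tame}
Every tame hyperbolic 3-manifold without cusps is an algebraic limit of
geometrically finite manifolds.
\end{theorem}

\section{Preliminaries}

Let $\Omega$ be the domain of discontinuity of $\Gamma$. We write
$\partial M=\Omega/\Gamma$ and $\overline M=M\cup\partial M$, and call a
manifold {\em convex cocompact} if $\overline M$ is compact. A
geometrically finite manifold is the limit of a constant sequence. So
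from now on $\Gamma$ is finitely generated, has no parabolics, and is not
geometrically finite. In particular $M$ is not compact.

We fix a Margulis constant. The thin part of $M$ is then a locally finite
union of round tubes about closed geodesics, and the tubes have disjoint
compact closures. We also fix a point $x_0\in\half^3$. An equivariant map
of $\half^3$ and its quotient are denoted by the same letter, and a
displacement $d(x,\Phi(x))$ is always measured in $\half^3$.

\head{Ends.}
The manifold $M$ is {\em tame} if it is the interior of a compact
3-manifold.

\begin{theorem}[Thurston, Bonahon, Canary]\label{ends}
If $M$ has incompressible ends, it is tame. If $M$ is tame, it has a
compact core $\calM$ such that each component $S$ of $\partial\calM$ has
genus at least two and cuts off from $\overline M$ an end $E$ of one of
the following types.
\begin{enumerate}
\item {\em Geometrically finite:} $E\cong S\times[0,1]$, and
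$S\times\{1\}$ is a component of $\partial M$.
\item {\em Degenerate:} $E\cong S\times[0,\infty)$, and there is a
sequence of Lipschitz maps $S\to E$ of area at most $2\pi|\chi(S)|$,
homotopic in $E$ to the inclusion, which leaves every compact set. The
injectivity radius of $M$ is bounded above on $E$.
\end{enumerate}
\end{theorem}

See \cite{Th1,Bon,C1}. The last assertion comes from the filling theorem
\cite{Th1,C2}; a uniform version is \cite[Thm.~0.1]{Bow}.

The core $\calM$ is irreducible, has non-empty boundary, and has no
${\mathbb Z}^2$ in its fundamental group. The hyperbolization theorem
\cite{Th2,Kap} therefore gives it one convex cocompact structure, and the
measurable Riemann mapping theorem \cite{AB} gives the others.

\begin{theorem}[Thurston, Ahlfors--Bers]\label{hyp}
For each conformal structure $X$ on $\partial\calM$ there are a convex
cocompact manifold $N$ and an orientation preserving homeomorphism
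$\calM\to\overline N$ that maps $X$ conformally to $\partial N$.
\end{theorem}

We write $\rho\colon\Gamma\to\pi_1(N)$ for the induced isomorphism.

\head{Surfaces.}
We will need the surfaces in Theorem~\ref{ends} to be embedded. For this
we quote \cite{SY,FHS}.

\begin{theorem}[Schoen--Yau, Freedman--Hass--Scott]\label{fhs}
Let $S$ be a closed orientable surface of genus at least two, and give
$S\times[0,1]$ a Riemannian metric with strictly convex boundary. Then
the homotopy class of $S\times\{0\}$ contains a smooth embedding of least
area among all Lipschitz maps in the class.
\end{theorem}

\begin{cor}\label{embedded}
The maps in Theorem~\ref{ends}(2) can be taken to be smooth embeddings.
\end{cor}

\head{Proof:}
Enclose the image of one of the maps in the interior of a compact product
$S\times[t,t']$, with $t$ large. Increase the metric conformally near the
boundary, away from the image, to make the boundary strictly convex. The
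hyperbolic area of a least area embedding is at most its area in the new
metric, which is at most the area of the given map. \qed

If $\varphi$ is a locally injective meromorphic function, let
$P^\varphi_w$ be the M\"obius transformation with the same 2-jet as
$\varphi$ at $w$. It acts smoothly on the closed ball. The next
construction is due to Epstein \cite{Ep}.

\begin{lem}\label{epstein}
Let $Y=\disk/\pi_1(Y)$ be a component of $\partial N$, with its
Poincar\'e metric. Suppose that the covering map $\varphi$ from $\disk$
to a component of the domain of discontinuity is injective on hyperbolic
disks of radius $1/4$. Then there is an $L_0$-Lipschitz map
$\tau\colon Y\to N$ homotopic in $\overline N$ to the inclusion, where
$L_0$ is universal.
\end{lem}

The hypothesis holds if $Y$ is incompressible, since then $\varphi$ is
injective.

\head{Proof:}
Let $j$ be the orthogonal projection of $\disk$ to the hyperbolic plane
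spanning $\partial\disk$, and put $\tau(w)=P^\varphi_w(j(w))$. This
construction commutes with automorphisms of $\disk$ and with M\"obius
transformations of the range. So $\tau$ is equivariant, and it suffices
to bound $d\tau$ at $0$ when $\varphi(w)=w+a_3w^3+\cdots$. This
derivative is a continuous function of $a_3$ alone, and the area theorem
for univalent functions bounds $|a_3|$. \qed

\head{Filling volume.}
All chains are Lipschitz, and we identify two chains if they give the
same integral to every form. For a 2-cycle $z$ in a hyperbolic 3-manifold
put
$$\|z\|=\sup\Big\{\int_z\alpha \ :\ \alpha\text{ a smooth 2-form with }
|d\alpha|\le1\Big\}.$$
This satisfies the triangle inequality. By Stokes' theorem, $\|z\|$ is at
most the volume of any 3-chain bounded by $z$, and
$\|Gz\|\le\sup|\Jac G|\cdot\|z\|$ for a smooth map $G$. The volume form
of $M$ is exact, so for a smooth map $\Phi\colon M\to M$ and a compact
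region $K$ we have
\begin{equation}\label{stokes}
\int_K(1-\Jac\Phi)\le\|\Phi(\partial K)-\partial K\|.
\end{equation}

We will use two simple constructions of chains. First, suppose
$\Phi\colon\half^3\to\half^3$ commutes with $\Gamma$, and that
$d(x,\Phi(x))\le\eta$ and $|d\Phi|\le L$ on a surface or curve in $M$,
where $L\ge1$. By convexity of the distance function, each stage of the
{\em geodesic homotopy} from the inclusion to $\Phi$ is $L$-Lipschitz.
So a surface sweeps out volume at most $L^2\eta$ times its area, and a
curve sweeps out area at most $L\eta$ times its length.

Second, let $\gamma$ be loxodromic and let $A$ be a compact surface with
a homomorphism $\pi_1(A)\to\langle\gamma\rangle$. An equivariant
Lipschitz map $c\colon\partial\widetilde A\to\half^3$ has a {\em cone
extension} to $\widetilde A$. On a collar of the boundary it follows the
perpendiculars from $c$ to the axis of $\gamma$. On the rest it is any
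equivariant Lipschitz map to the axis with the right boundary values,
which exists by a partition of unity. Moving from distance $R$ to
distance $r<R$ from the axis multiplies lengths orthogonal to the
perpendiculars by at most $\cosh r/\cosh R$. The integral of this factor
over $[0,R]$ is less than $1$. Hence {\em the area of the cone extension
on $A$ is at most the length $\ell(c)$ of $c$ on $\partial A$}.

\section{Barycenter maps}\label{sec:bar}

In this section we construct maps that almost do not increase volume, and
show that they are nearly isometric where they nearly preserve it. Here
and in the next section $C$ denotes a universal constant.

\head{Barycenters.}
For $z,y\in\half^3$ let $b(z,y)=\log\cosh d(z,y)$ and
$u(z,y)=\nabla_z b(z,y)$. Then
$$|u|<1\qquad\text{and}\qquad\nabla_z u=I-u\otimes u,$$
so every covariant derivative of $u$ in $z$ is bounded. For a Borel
probability measure $\nu$ on $\half^3$, the function
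$z\mapsto\int(b(z,y)-b(x_0,y))\,d\nu(y)$ has gradient $\int u\,d\nu$ and
Hessian $I-H$, where
$$H=\int u\otimes u\,d\nu,\qquad H\ge0,\qquad\tr H<1.$$
The function is strictly convex, and its slope along every ray tends to
$1$. It therefore has a unique critical point, the {\em barycenter}
$\bary(\nu)$. Barycenters commute with isometries. If several measures
have the same barycenter, so do their convex combinations.

\begin{lem}[Besson--Courtois--Gallot]\label{det}
For $H$ as above, the matrix $\Lambda=\frac2{\sqrt3}(I-H)^{-1}H^{1/2}$
has $\det\Lambda\le1$. If $\det\Lambda\to1$ along a sequence, then
$H\to I/3$ and $\Lambda\to I$.
\end{lem}

\head{Proof:}
We may assume $\det H>0$. Write the eigenvalues as $ch_i$, where
$c=\tr H$ and $\sum h_i=1$. Put $p=h_1h_2h_3$ and
$e=h_1h_2+h_2h_3+h_3h_1$. Then $\det(I-H)\ge\prod(1-h_i)=e-p$ and
$e^2\ge3p$. Thus
$$\det\Lambda\le\frac{8\,c^{3/2}}{9(1-p/e)},\qquad\text{while}\qquad
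\frac ep=9+\sum\frac{(1-3h_i)^2}{h_i}.$$
Both claims follow. \qed

Now let $q(p,\cdot)$ be a family of probability densities on a measure
space $Y$, and let $f\colon Y\to\half^3$ be measurable. Put
$\Psi(p)=\bary(f_*q(p,\cdot))$. In our families $q$ is smooth in $p$,
with derivatives locally dominated by integrable functions, so $\Psi$ is
smooth by the implicit function theorem. Differentiating
$\int u(\Psi(p),f(y))\,q(p,y)\,dy=0$ gives
\begin{equation}\label{deriv}
(I-H)\,d\Psi=B,\qquad\text{where}\quad
B=-\int u\otimes d_p\log q\ \,q\,dy.
\end{equation}
Let $\calI=\int(d_p\log q)^2\,q\,dy$, the {\em Fisher form} of the
family. It is a non-negative quadratic form on the parameter space. By
Cauchy--Schwarz, $B=H^{1/2}O\,\calI^{1/2}$ for a linear map $O$ of norm
at most $1$. Hence
\begin{equation}\label{fisher}
d\Psi=\tfrac{\sqrt3}2\,\Lambda\,O\,\calI^{1/2}.
\end{equation}
By Lemma~\ref{det}, {\em $\Psi$ does not increase 3-dimensional volume
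when the parameter space is measured by $\calI$}.

\head{The maps.}
For $2<s\le3$ let $\mu_x$ be the probability measure on $\half^3$ with
density proportional to $e^{-sb(x,\cdot)}$. By symmetry $\bary(\mu_x)=x$,
and the matrix $H$ of $\mu_x$ at $x$ is a scalar less than $1/3$. The
Fisher form of this family is $s^2H$, so it is at most $s^2/3\le3$ times
the hyperbolic metric.

Let $N$ and $\rho$ be as in Theorem~\ref{hyp}. Let
$f,g\colon\half^3\to\half^3$ be Borel maps, equivariant for $\rho$ and
$\rho^{-1}$ respectively. Such maps can be prescribed freely on Borel
fundamental domains. Define
$$F(x)=\bary(f_*\mu_x),\qquad G(x)=\bary(g_*\mu_x),\qquad\Phi=G\circ F.$$
These descend to smooth maps $F\colon M\to N$, $G\colon N\to M$ and
$\Phi\colon M\to M$. By \eqref{fisher},
\begin{equation}\label{dF}
dF=\tfrac s2\,\Lambda\,O\quad\text{with }|O|\le1,
\end{equation}
and likewise for $G$. Thus $|\Jac F|,|\Jac G|\le(s/2)^3$, and the
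{\em loss}
$$D=(s/2)^6-\Jac\Phi$$
is a non-negative function on $M$.

\begin{lem}\label{stable}
Let $F_n,G_n,\Phi_n$ be maps of this form with $s_n\to2$, and suppose
$\Jac\Phi_n\to1$ in $L^1_{\rm loc}(\half^3)$. After passing to a
subsequence, there are isometries $\alpha_n,\beta_n$ of $\half^3$ such
that $\alpha_nF_n\to\id$ and $\beta_n\Phi_n\to\id$ in $C^1_{\rm loc}$.
\end{lem}

\head{Proof:}
At a point where $H\le I/2$, equation \eqref{deriv} gives $|dF|\le C$. We
may then differentiate the integrals defining $H$ and
$B=s\int u(F(x),f(y))\otimes u(x,y)\,d\mu_x(y)$ to obtain
$|\nabla H|,|\nabla B|\le C$. Hence $|\nabla dF|\le C$ there.

By Lemma~\ref{det} and \eqref{dF} there is a $\delta>0$ such that, for
large $n$, the condition $\Jac\Phi_n(x)\ge1-\delta$ implies $H\le I/2$
both for $F_n$ at $x$ and for $G_n$ at $F_n(x)$. At such points the first
two derivatives of $F_n$ and $\Phi_n$ are bounded by $C$. So the
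functions $\max(\Jac\Phi_n,1-\delta)$ are uniformly Lipschitz, and
$\Jac\Phi_n\to1$ uniformly on compact sets.

It follows that $|\Jac F_n|$ and $|\Jac G_n|\circ F_n$ tend to $1$
uniformly on compact sets. By Lemma~\ref{det} and \eqref{dF}, so do the
singular values of $dF_n$ and $d\Phi_n$. Postcompose $F_n$ and $\Phi_n$
with isometries so that they fix $x_0$. By Arzel\`a--Ascoli they
subconverge in $C^1_{\rm loc}$ to local isometries of $\half^3$. These
are isometries, which we absorb into $\alpha_n$ and $\beta_n$. \qed

\section{The volume between a surface and its image}

In this section we estimate the right side of \eqref{stokes}. We have no
bound for the area of $\Phi(\partial K)$. We therefore build homotopies
by interpolating between measures, and take barycenters afterwards.

Let $A$ be a compact oriented surface. Lipschitz maps
$\sigma\colon A\to M$ and $\tau\colon A\to N$ are {\em compatible} if, on
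each component of $A$, they are given with lifts equivariant for
homomorphisms $\theta\colon\pi_1(A)\to\Gamma$ and $\rho\circ\theta$. An
equality of maps on $\partial A$ will mean equality of these lifts.

\begin{prop}\label{mix}
Let $\sigma$ and $\tau$ be compatible.
\begin{enumerate}
\item If $A$ is closed, then for any Riemannian metric on $A$,
$$\|F\sigma-\tau\|\le C\int_A\big(|d\sigma|^2+|d\tau|^2\big).$$
\item If $\tau=F\sigma$ on $\partial A$, and $\theta$ takes values in a
cyclic group on each component of $A$, then
$$\|F\sigma-\tau\|\le C\big(\area(\sigma)+\area(\tau)
+\ell(\sigma|_{\partial A})+\ell(\tau|_{\partial A})\big).$$
\end{enumerate}
The same holds for $G$, with $M$ and $N$ exchanged.
\end{prop}

\head{Proof:}
We may assume $A$ is connected. Suppose $q_i$ are families of probability
densities with Fisher forms $\calI_i$, and let $t$ range over the unit
sphere. On the disjoint union of the underlying measure spaces, the
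densities $t_i^2q_i$ together form a family with Fisher form
\begin{equation}\label{mixture}
4|dt|^2+\sum t_i^2\,\calI_i.
\end{equation}
Indeed $d\log(t_i^2q_i)=2\,dt_i/t_i+d\log q_i$, and the cross terms
vanish because $\int dq_i=0$. Write $\sigma^*$ and $\tau^*$ for the
pullbacks of the hyperbolic metrics.

(1) For $t$ on the quarter circle $t_1,t_2\ge0$, put
$$\Psi(p,t)=\bary\big(t_1^2\,f_*\mu_{\sigma(p)}+t_2^2\,\mu_{\tau(p)}\big).$$
This is equivariant, and it descends to a Lipschitz homotopy in $N$ from
$F\sigma$ to $\tau$. Its Fisher form is at most
$4|dt|^2+3\sigma^*+3\tau^*$. So its volume is at most $\pi$ times the
area of $A$ in the form $3(\sigma^*+\tau^*)$, which gives the estimate.

(2) Let $\theta$ take values in $\langle\gamma\rangle$, $\gamma\ne1$.
Identify the axis of the loxodromic $\rho(\gamma)$ with ${\mathbb R}$,
and let $\zeta(p)$ be the projection of $\tau(p)$ to it. For
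$\epsilon>0$ let $\nu_p$ be the probability measure on the axis with
density $\epsilon/\big(\pi\cosh(\epsilon(y-\zeta(p)))\big)$. This family
is equivariant, and its Fisher form is at most $\epsilon^2d\zeta^2$. On
the spherical triangle $\Delta=\{t\in S^2:t_i\ge0\}$ put
$$\Psi(p,t)=\bary\big(t_1^2\,f_*\mu_{\sigma(p)}+t_2^2\,\mu_{\tau(p)}
+t_3^2\,\nu_p\big).$$
This descends to a Lipschitz map $A\times\Delta\to N$.

The face $t_3=0$ is a homotopy from $F\sigma$ to $\tau$. It is stationary
on $\partial A$, where the two measures have the same barycenter, so its
boundary is $\pm(F\sigma-\tau)$. The rest of $\partial(A\times\Delta)$
therefore maps to a 3-chain with the same boundary up to sign. It
consists of the faces $t_2=0$, $t_1=0$ and $\partial A\times\Delta$. By
\eqref{mixture}, the Fisher forms on these are at most
$4|dt|^2+\epsilon^2d\zeta^2$ plus, respectively,
$$3\sigma^*,\qquad3\tau^*,\qquad3\sigma^*+3\tau^*.$$
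As $\epsilon\to0$, the resulting bounds for the three volumes tend to
$3\pi\area(\sigma)$, to $3\pi\area(\tau)$, and to at most
$C(\ell(\sigma|_{\partial A})+\ell(\tau|_{\partial A}))$. \qed

\begin{cor}\label{closed}
If $\Sigma\subset M$ is a closed oriented surface and
$\tau\colon\Sigma\to N$ is compatible with the inclusion, then
$$\|\Phi\Sigma-\Sigma\|\le C\Big(\area(\Sigma)+\int_\Sigma|d\tau|^2\Big).$$
\end{cor}

\head{Proof:}
Write $\Phi\Sigma-\Sigma=G(F\Sigma-\tau)+(G\tau-\Sigma)$, and apply
Proposition~\ref{mix}(1) to $F$ and to $G$. \qed

\head{Crossing the thin part.}
Let $\Sigma\subset M$ be a closed oriented surface. Let $T$ be a finite
disjoint union of closed round tubes about closed geodesics, with
$\partial T$ transverse to $\Sigma$. Put $A=\Sigma\cap T$ and
$\Sigma_0=\overline{\Sigma\setminus T}$. Let $\sigma\colon A\to T$ be the
cone extension of the inclusion of $\partial A$, and put
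$$\widehat\Sigma=\Sigma_0+\sigma.$$
If $\Sigma$ is part of the boundary of a region $K$, and $T$ misses the
rest of $\partial K$, then $\widehat\Sigma$ takes the place of $\Sigma$
in the boundary of a region $\widehat K$. One obtains $\widehat K$ by
replacing $K\cap T$ with the union of the perpendiculars from
$K\cap\partial T$ to the core geodesics.

The next estimate assumes nothing about the maps inside $T$.

\begin{prop}\label{thin}
If $|dF|\le2$, $|d\Phi|\le2$ and $d(x,\Phi(x))\le\eta\le1$ on $\Sigma_0$,
then
$$\|\Phi\widehat\Sigma-\widehat\Sigma\|\le
C\big(\ell(\partial A)+\eta\,\area(\Sigma)\big).$$
\end{prop}

\head{Proof:}
Each component of $A$ lies in a tube, with group $\langle\gamma\rangle$
say. Define $\tau\colon A\to N$ there as the cone extension of
$F|_{\partial A}$ toward the axis of $\rho(\gamma)$. Define
$\sigma'\colon A\to M$ to be the geodesic homotopy from
$\Phi|_{\partial A}$ to the inclusion on a collar, followed by a copy of
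$\sigma$. The areas and boundary lengths of $\sigma$, $\tau$ and
$\sigma'$ are all at most $C\ell(\partial A)$. On $\partial A$ we have
$\tau=F\sigma$ and $\sigma'=G\tau$. Now
$$\Phi\widehat\Sigma-\widehat\Sigma=G(F\sigma-\tau)+(G\tau-\sigma')
+(\Phi\Sigma_0-\Sigma_0+\sigma'-\sigma).$$
Proposition~\ref{mix}(2) bounds the first two cycles. The third is the
boundary of the geodesic homotopy on $\Sigma_0$, whose volume is at most
$4\eta\area(\Sigma)$. \qed

\section{Geometrically finite ends}

In this section we show that a geometrically finite end contributes
nothing to \eqref{stokes} if it has the same conformal boundary in $M$
and in $N$.

The product structure on the ends identifies $\partial M$ with part of
$\partial\calM$. Suppose that the structure $X$ defining $N$ agrees there
with that of $\partial M$. Then there is a $\rho$-equivariant conformal
map $\psi$ from $\Omega$ onto a union of components of the domain of
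discontinuity of $\rho(\Gamma)$. Fix a smooth collar
$\partial M\times[0,1]$ in $\overline M$, with level surfaces $Z_t$ and
$Z_0=\partial M$. (If $\Omega$ is empty, so is $Z_t$, and there is
nothing to prove.)

\begin{prop}\label{finite}
The maps $f$ and $g$ can be chosen so that $\|\Phi Z_t-Z_t\|\to0$ as
$t\to0$, uniformly in $s\in(2,3]$.
\end{prop}

\head{Proof:}
Constants in this proof may depend on $M$ and $N$, but not on $s$.

\ital{Choice of $f$ and $g$.}
Let $w(y)\in\Omega$ be the lift of the collar projection. On the preimage
of the collar put
$$f(y)=P^\psi_{w(y)}(y).$$
This map is equivariant, is smooth up to the boundary, and equals $\psi$
on $\Omega$.

Given $\xi\in\Omega$, choose upper half-space coordinates in the domain
and range in which $\xi=0$ and $P^\psi_\xi=\id$. Write $|y|$ for the
Euclidean norm. Then $\psi(w)=w+O(|w|^3)$, and
$$P^\psi_w(\zeta)=\psi(w)+\psi'(w)\frac{\zeta-w}{1-c(\zeta-w)},
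\qquad c=\frac{\psi''(w)}{2\psi'(w)}=O(|w|).$$
The extension of $\zeta\mapsto\zeta/(1-c\zeta)$ to the half-space moves
$y$ by $O(|c||y|^2)$. Since $\psi'(w)=1+O(|w|^2)$ and $w(y)=O(|y|)$, we
get $f(y)=y+O(|y|^3)$.

In particular $f$ is a local diffeomorphism along $\Omega$. As
$\partial M$ is compact, $f$ induces a diffeomorphism from a thin open
collar $U$ of $\partial M$ to a thin neighborhood $U'$ of its image. We
keep $f$ only over $U$, and put $g=f^{-1}$ over $U'$. We extend both as
equivariant Borel maps, so that $f$ sends $M\setminus U$ into
$N\setminus U'$ and $g$ sends $N\setminus U'$ into $M\setminus U$. In our
coordinates
\begin{equation}\label{taylor}
f(y)=y+Q(y)+O(|y|^4),\qquad g(y)=y-Q(y)+O(|y|^4),
\end{equation}
where $Q$ is a homogeneous cubic map. Moreover $|f(y)|$ and $|g(y)|$ are
bounded below whenever $|y|$ is. The coordinates may be chosen to vary
continuously with $\xi$ locally, and $\Omega/\Gamma$ is compact. So these
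estimates, and those that follow, are uniform in $\xi$.

\ital{Rescaling.}
For small $h>0$ put $f_h(y)=f(hy)/h$, and define $F_h$, $G_h$, $\Phi_h$
in the same way. Then $F_h(x)=\bary((f_h)_*\mu_x)$. Take $x_0=(0,0,1)$,
and let $x$ and $z$ range over a compact neighborhood of it. Writing
$y=(y',y_3)$, we have
$$b(z,y)=\log\big(|z'-y'|^2+z_3^2+y_3^2\big)-\log(2z_3y_3).$$
So $u(z,y)$ is smooth in $y$ up to $y_3=0$ and has a limit as
$|y|\to\infty$. Both $\partial_yu$ and its $z$-derivative are
$O((1+|y|)^{-2})$. Also $\mu_x\le C\mu_{x_0}$, and under $\mu_{x_0}$ the
norm $R=|y|$ has density proportional to $R^{s-1}(1+R^2)^{-s}$. Hence
\begin{equation}\label{tail}
\mu_x\{|y|>R\}\le CR^{-2}.
\end{equation}

We claim that for all $y$,
\begin{equation}\label{dom}
|u(z,f_h(y))-u(z,y)|\le Ch^2|y|.
\end{equation}
Fix a small $r>0$. If $|y|\le r/h$, then
$|f_h(y)-y|\le Ch^2|y|^3\le|y|/2$, and the bound on $\partial_yu$ gives
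\eqref{dom}. If $|y|\ge r/h$, then both $y$ and $f_h(y)$ have norm at
least $1/(Ch)$. Both values of $u$ are then within $Ch$ of the limit at
infinity, and $h\le h^2|y|/r$. This proves the claim.

By \eqref{tail}, the function $|y|$ is uniformly integrable for the
measures $\mu_x$. So \eqref{taylor} and \eqref{dom} give, uniformly in
$z$, $x$ and $s$,
\begin{equation}\label{expand}
\int u(z,f_h(y))\,d\mu_x=\int u(z,y)\,d\mu_x+h^2V(z,x)+o(h^2).
\end{equation}
Here $V(z,x)=\int\partial_yu(z,y)Q(y)\,d\mu_x(y)$ is uniformly bounded
and uniformly Lipschitz. The first term on the right vanishes at $z=x$,
where its derivative is $\kappa I$ for a constant $\kappa\in[2/3,1]$.
Hence the left side points outward on the sphere of radius $Ch^2$ about
$x$, and its unique zero $F_h(x)$ lies inside. Substituting this zero in
\eqref{expand}, and arguing in the same way for $g$, we find
$$F_h(x)=x-\frac{h^2}\kappa V(x,x)+o(h^2),\qquad
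G_h(x)=x+\frac{h^2}\kappa V(x,x)+o(h^2).$$
The terms of order $h^2$ cancel in the composition, so
$d(x_0,\Phi_h(x_0))=o(h^2)$. By \eqref{dom}, the matrices $H$ for $F_h$
and $G_h$ approach that of $\mu_x$, which is less than $I/3$. So
$|d\Phi_h|\le C$ at $x_0$, by \eqref{deriv}.

\ital{Conclusion.}
Each point of $Z_t$ lifts to a point at height $h\asymp t$ above some
$\xi$ in a fixed compact subset of $\Omega$. Thus on $Z_t$ we have
$d(x,\Phi(x))=o(t^2)$ and $|d\Phi|\le C$, while $\area(Z_t)=O(t^{-2})$.
The geodesic homotopy from $Z_t$ to $\Phi Z_t$ therefore has volume
$o(1)$. \qed

\section{Proof of the main theorem}

We now combine these estimates to prove Theorem~\ref{main}. Put
$a=2\pi|\chi(\partial\calM)|$. From here on $C$ depends only on $a$.

\head{The approximates.}
By Corollary~\ref{embedded} we can choose surfaces $\Sigma_n$ of area at
most $a$, each with one embedded component in every degenerate end. Let
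$\calB_n$ be the union of the closed $n$-neighborhood of $\Sigma_n$ and
the closed Margulis tubes that meet $\Sigma_n$. This set is compact.
Choosing the surfaces inductively, we arrange that the $\calB_n$ are
disjoint, lie in the degenerate ends and leave every compact set. We also
arrange that $\calB_m$ lies on the same side of $\Sigma_n$ as $\calM$
whenever $m<n$.

Give $\partial\calM$ the conformal structure of $\Sigma_n$ on the
components facing degenerate ends, and that of $\partial M$ on the
others. Theorem~\ref{hyp} yields a convex cocompact manifold $N_n$ and an
isomorphism $\rho_n$. Lemma~\ref{epstein} yields a map
$\tau_n\colon\Sigma_n\to N_n$, compatible with the inclusion, which is
$L_0$-Lipschitz for the Poincar\'e metric. Energy is conformally
invariant, so
\begin{equation}\label{energy}
\int_{\Sigma_n}|d\tau_n|^2\le C.
\end{equation}

Choose $f_n$ and $g_n$ by Proposition~\ref{finite}. Then choose $t_n<1/n$
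so that $\|\Phi Z_{t_n}-Z_{t_n}\|\le1/n$ for every $s$. Let $K_n$ be the
compact region bounded by $\Sigma_n$ and $Z_{t_n}$. Finally choose
$s_n\in(2,2+1/n]$ so that $((s_n/2)^6-1)\vol(K_n)\le1/n$. These choices
determine $F_n$, $G_n$, $\Phi_n$ and the loss $D_n\ge0$. If
$K\subset K_n$ is a region with boundary $Z_{t_n}+z$, then \eqref{stokes}
gives
\begin{equation}\label{loss}
\int_KD_n\le\frac2n+\|\Phi_nz-z\|.
\end{equation}

\head{The loss is bounded.}
Take $K=K_n$ in \eqref{loss}. By Corollary~\ref{closed} and
\eqref{energy},
$$\int_{K_n}D_n\le C.$$
The sets $\calB_m$ with $m<n$ are disjoint subsets of $K_n$. So for
$n\ge2$ there is an index $m(n)\in[n/2,n)$ with
\begin{equation}\label{pigeon}
\int_{\calB_{m(n)}}D_n\le\frac Cn.
\end{equation}

Let the {\em depth} of a point of $M$ be its distance from the thick
part.

\begin{lem}\label{near}
Fix $k>0$. On the part of $\Sigma_{m(n)}$ of depth at most $k$, we have
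$d(x,\Phi_n(x))\to0$, $|dF_n|\to1$ and $|d\Phi_n|\to1$ uniformly as
$n\to\infty$.
\end{lem}

\head{Proof:}
It suffices to show that every sequence of such points $x_n$ has a
subsequence along which these limits hold. Choose a thick point within
distance $k$ of $x_n$, and conjugate $\Gamma$ to a group $\Gamma_n$ so
that this point lifts to $x_0$. For large $n$, any fixed ball about $x_0$
projects into $\calB_{m(n)}$. It does so with bounded multiplicity,
because $x_0$ is thick. By \eqref{pigeon}, $\Jac\Phi_n\to1$ in
$L^1_{\rm loc}(\half^3)$. Lemma~\ref{stable} now gives the claims about
derivatives. It also gives isometries $\beta_n$, necessarily orientation
preserving for large $n$, with $\beta_n\Phi_n\to\id$. We show that
$\beta_n\to\id$.

Since $x_0$ is thick, a subsequence of $\Gamma_n$ converges geometrically
to a discrete, torsion free group $\Gamma_\infty$. By
Theorem~\ref{ends}(2), the injectivity radius of $\half^3/\Gamma_\infty$
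is bounded above. This fails for every elementary group, so
$\Gamma_\infty$ contains two loxodromics with disjoint fixed points. Let
$\gamma$ be either one, and choose $\gamma_n\in\Gamma_n$ converging to
it. As $\Phi_n$ commutes with $\gamma_n$,
$$(\beta_n\gamma_n\beta_n^{-1})\circ(\beta_n\Phi_n)
=(\beta_n\Phi_n)\circ\gamma_n,$$
and so $\beta_n\gamma_n\beta_n^{-1}\to\gamma$. Thus the attracting and
repelling fixed points of $\gamma_n$, and also their images under
$\beta_n$, converge to those of $\gamma$. This applies to four distinct
points of the sphere, so $\beta_n\to\id$. \qed

\head{The loss tends to zero.}
Fix $k>0$ and write $\Sigma=\Sigma_{m(n)}$. Depth is a 1-Lipschitz
function, and inside a Margulis tube its level sets are round tori. By
the coarea formula and Sard's theorem there is an $r\in(0,k)$, not the
radius of any tube, such that the level set of depth $r$ meets $\Sigma$
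transversely in curves of total length at most $2a/k$.

Let $T\subset\calB_{m(n)}$ be the union of those components of
$\{\text{depth}\ge r\}$ that meet $\Sigma$. Outside $T$, the surface
$\Sigma$ has depth at most $k$. So Lemma~\ref{near} and
Proposition~\ref{thin} give
$$\|\Phi_n\widehat\Sigma-\widehat\Sigma\|\le\frac Ck+o(1)
\qquad\text{as }n\to\infty.$$
The cycles $\widehat\Sigma$ and $Z_{t_n}$ bound a region
$\widehat K\subset K_n$. Since $t_n\to0$ and $\calB_{m(n)}$ leaves every
compact set, any given compact set $Y\subset M$ lies in $\widehat K$ for
large $n$. By \eqref{loss} and the positivity of $D_n$,
$$\limsup_{n\to\infty}\int_YD_n\le\frac Ck.$$
As $k$ is arbitrary, $\Jac\Phi_n\to1$ in $L^1_{\rm loc}(M)$, and hence in
$L^1_{\rm loc}(\half^3)$.

\head{Convergence.}
By Lemma~\ref{stable} we may pass to a subsequence and find isometries
$\alpha_n$ with $\alpha_nF_n\to\id$. For each $\gamma\in\Gamma$,
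$$(\alpha_n\rho_n(\gamma)\alpha_n^{-1})\circ(\alpha_nF_n)
=(\alpha_nF_n)\circ\gamma,$$
so $\alpha_n\rho_n(\gamma)\alpha_n^{-1}\to\gamma$. Whether or not
$\alpha_n$ preserves orientation, $\alpha_n\rho_n(\Gamma)\alpha_n^{-1}$
is a convex cocompact Kleinian group. This proves Theorem~\ref{main}.
\qed

\head{Proof of Theorem~\ref{tame}:}
Apart from tameness, incompressibility was used only to verify the
hypothesis of Lemma~\ref{epstein} for the components of $\Sigma_n$. We
check that this hypothesis holds for large $n$ in any case.

If it fails, the Poincar\'e metric of $\Sigma_n$ has a closed geodesic of
length at most $1/2$ that is trivial in $\pi_1(N_n)$, and hence in
$\Gamma$. By the collar lemma it is a power of a simple geodesic $c$ that
has a collar of definite modulus. Since $\Gamma$ is torsion free, $c$ is
also trivial in $\Gamma$. By the length-area inequality, $c$ is homotopic
on $\Sigma_n$ to a loop of length at most $C$ in $M$. This loop lifts to
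a loop in $\half^3$, so it bounds a singular disk within distance $C$ of
$\Sigma_n$. For large $n$ the disk lies in $\calB_n$, and hence in a
degenerate end. But each component of $\Sigma_n$ is $\pi_1$-injective in
its end, a contradiction. \qed

\end{document}
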